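# A short proof of the existence and limit theorems for tree convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davis, Jekel and Wang constructed the tree convolutions of arbitrary probability measures on the line, showed that they respect composition of trees, and proved a limit theorem of Bercovici–Pata type. We give short, self-contained proofs of all three results. The construction and the limit theorem follow from one Lipschitz estimate, proved by induction on depth. The composition theorem follows from an explicit formula. The argument also gives a geometric error bound, of optimal order, for the transforms in the limit theorem.

## 1. The theorems

**Measures.** Let $\mathcal P$ be the set of Borel probability measures on $\mathbb R$, with the weak topology, which is metrized by the Lévy distance $d_L$. For $z$ in the upper half-plane $\mathbb H$, put
$$G_\mu(z)=\int\frac{d\mu(t)}{z-t},\qquad K_\mu(z)=z-\frac1{G_\mu(z)}.$$
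For $c>0$, the Boolean power $\mu^{\uplus c}$ is defined by $K_{\mu^{\uplus c}}=cK_\mu$ (see §3).

**Trees.** A word over $[N]=\{1,\dots,N\}$ is *alternating* if adjacent letters differ. An element $T$ of $\operatorname{Tree}(N)$ is a set of alternating words that contains the empty word (the root) and is closed under deleting the leftmost letter. The *children* of $t\in T$ are the words $jt\in T$ with $j\in[N]$. We write:

- $n(T)$ for the number of children of the root;
- $d(T)\le N$ for the largest number of children of a word of $T$;
- $T/t=\{s:st\in T\}$ for the branch at $t\in T$;
- $T^{[m]}$ for the set of words of $T$ of length at most $m$.

The space $\operatorname{Tree}(N)$ is compact and metrizable, where $T_\ell\to T$ means that for each $m$, eventually $T_\ell^{[m]}=T^{[m]}$. Let $\operatorname{Tree}^*(N)$ be the closed subset where $n(T)\ge2$.

**Composition.** Let $T\in\operatorname{Tree}(p)$, and let $S_1,\dots,S_p$ be trees whose alphabets have been shifted to consecutive disjoint intervals $A_1,\dots,A_p$. Take a word $t\in T$ and replace each occurrence of each letter $j$ by some nonempty word of $S_j$, called a *block*. The words $w$ so obtained form the tree $T(S_1,\dots,S_p)$. Since $t$ is alternating and the $A_j$ are disjoint, $w$ determines its blocks and its *pattern* $t$.

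Put $S\circ T=S(T,\dots,T)$, $T^{\circ1}=T$ and $T^{\circ(k+1)}=T^{\circ k}\circ T$.

The following results are due to Davis, Jekel and Wang.

**Theorem A** ([DJW, Theorem 4.1]). *There is a unique map $\operatorname{Tree}(N)\times\mathcal P^N\to\mathcal P$, $(T,\boldsymbol\mu)\mapsto\boxplus_T(\boldsymbol\mu)$, that is continuous in $T$ and whose transforms $K_T^{\boldsymbol\mu}=K_{\boxplus_T(\boldsymbol\mu)}$ satisfy*
$$K_T^{\boldsymbol\mu}(z)=\sum_{j\in[N]\cap T}K_{\mu_j}\bigl(z-K_{T/j}^{\boldsymbol\mu}(z)\bigr),\qquad z\in\mathbb H. \tag{1}$$
*This map is jointly continuous.*

**Theorem B** ([DJW, Theorem 5.3]). *If $\lambda_j=\boxplus_{S_j}((\mu_a)_{a\in A_j})$, then*
$$\boxplus_{T(S_1,\dots,S_p)}(\boldsymbol\mu)=\boxplus_T(\lambda_1,\dots,\lambda_p).$$

Write $\boxplus_T(\mu)=\boxplus_T(\mu,\dots,\mu)$ and, for $T\in\operatorname{Tree}^*(N)$,
$$B_k(T,\nu)=\boxplus_{T^{\circ k}}\bigl(\nu^{\uplus n(T)^{-k}}\bigr).$$

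**Theorem C** ([DJW, Theorems 6.1 and 6.3]).

*(a) The limit $\mathbb{BP}(T,\nu)=\lim_kB_k(T,\nu)$ exists and is continuous on $\operatorname{Tree}^*(N)\times\mathcal P$. The convergence is uniform in $d_L$ on $\operatorname{Tree}^*(N)\times Y$ for every compact $Y\subset\mathcal P$.*

*(b) Let $2\le n\le N$. If $k_\ell\to\infty$ and $\mu_\ell^{\uplus n^{k_\ell}}\to\nu$ in $\mathcal P$, then*
$$\sup_{T\in\operatorname{Tree}(N),\ n(T)=n}d_L\bigl(\boxplus_{T^{\circ k_\ell}}(\mu_\ell),\ \mathbb{BP}(T,\nu)\bigr)\to0.$$

There are only finitely many values of $n$. Thus the convergence in (b) is uniform over all trees in $\operatorname{Tree}^*(N)$ for which the hypothesis holds.

## 2. Previous work and what is new

Jekel and Liu [JL] introduced tree convolutions for compactly supported laws, using operator models. In that setting they proved the composition formula, a central limit theorem, and equation (1), which extends decompositions of Lenczewski [Le]. For free and monotone convolution, the limit theorem is due to Bercovici and Pata [BP] and to Anshelevich and Williams [AW], respectively.

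To my knowledge, [DJW] contains the only previous proofs of Theorems A–C in full generality. Jekel, Oussi and Wysoczański [JOW] later proved a limit theorem for sequences of digraphs. Their proof computes moments and then invokes [DJW] to reach unbounded supports.

The proofs below replace the main steps of [DJW] as follows.

| Theorem | Proof in [DJW] | Proof here |
|---|---|---|
| A | The Earle–Hamilton theorem on a Banach space of functions of the tree, the measures and $z$, with three nested truncated cones | An induction on depth at a single point $z$ (Lemma 2) |
| B | A branch lemma, two relabelling propositions and a separate induction for monotone convolution; alternatively, the operator models of [JL] | Substitution of formula (6) into (1) |
| C | A second Earle–Hamilton argument, on a space of equicontinuous sequences of functions, together with re-embedding $T^{\circ k}$ in another alphabet | Lemma 2 and a geometric series |

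We also obtain an error bound that is not in [DJW]. For a tight set $Y\subset\mathcal P$ and $y>0$, define
$$\Delta_y=\{z:|z-iy|\le y/2\},\qquad \varepsilon_Y(y)=\sup_{\mu\in Y,\ z\in\Delta_y}\max\Bigl(\frac{|K_\mu(z)|}{y},\ |K_\mu'(z)|\Bigr).$$
Lemma 1 shows that $\varepsilon_Y(y)\to0$ as $y\to\infty$.

**Theorem D.** *Let $Y$ be tight, $\nu\in Y$, $T\in\operatorname{Tree}^*(N)$ and $n=n(T)$. If $N\varepsilon_Y(y)\le1/4$, then for all $k\ge1$,*
$$\bigl|K_{B_k(T,\nu)}(iy)-K_{\mathbb{BP}(T,\nu)}(iy)\bigr|\le\frac{2N^2\varepsilon_Y(y)^2\,y}{(n-1)\,n^k}. \tag{2}$$

No moments are assumed, and the order $n^{-k}$ is optimal (§7). Question 8.6 of [DJW] asks for error bounds for this limit and for truncation of trees. Inequalities (2) and (5) give such bounds for transforms high on the imaginary axis. They do not give bounds for densities.

**Sources of the ideas.** Working in a region where $K_\mu(z)=o(|z|)$ is standard [BP, DJW]. So are fixed-point methods for subordination [BB] and contraction arguments for recursions on trees [KLW]. The degree count (7) is essentially [JL, Lemma 8.7]. The comparison of an inner convolution with a Boolean one occurs in [DJW]. Here it is made one layer at a time, so that the errors can be summed, as in Koenigs' classical linearization argument. A related contraction method for central limit theorems under moment assumptions appears in [H].

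## 3. Standard facts about transforms

Besides elementary complex analysis, we use Stieltjes inversion, the theorems of Helly and Prokhorov, and Nevanlinna's theorem [La, §32.1]. The last says that a holomorphic $G:\mathbb H\to-\mathbb H$ with $iyG(iy)\to1$ as $y\to\infty$ equals $G_\mu$ for a unique $\mu\in\mathcal P$. Taking $G=1/(z-K)$ gives:

> **(N)** If $K$ is holomorphic on $\mathbb H$, $\operatorname{Im}K\le0$ and $K(iy)=o(y)$, then $K=K_\mu$ for a unique $\mu\in\mathcal P$.

Every $K_\mu$ has these properties. Indeed, Cauchy–Schwarz gives $|G_\mu(z)|^2\le-\operatorname{Im}G_\mu(z)/\operatorname{Im}z$, which says that $\operatorname{Im}K_\mu\le0$. The growth condition is contained in (a) below. In particular, Boolean powers exist.

**Lemma 1.**

*(a) If $Y$ is tight, then $\varepsilon_Y(y)\to0$ as $y\to\infty$.*

*(b) If $\mu_\ell\to\mu$, then $K_{\mu_\ell}\to K_\mu$ locally uniformly on $\mathbb H$.*

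*(c) Suppose that $K_{\mu_\ell}(iy)\to L(y)$ for all large $y$, and that $L(y)=o(y)$. Then there is a unique $\mu\in\mathcal P$ with $K_\mu(iy)=L(y)$ for all large $y$, and $\mu_\ell\to\mu$.*

*Proof.* (a) If $|z-iy|\le3y/4$, then
$$|zG_\mu(z)-1|\le\int\Bigl|\frac t{z-t}\Bigr|\,d\mu(t)\le\int\min(4|t|/y,\,8)\,d\mu(t).$$
By tightness, this tends to $0$ uniformly on $Y$. Hence $K_\mu(z)=z\bigl(1-1/(zG_\mu(z))\bigr)=o(y)$, uniformly in these $z$ and $\mu$. Cauchy's estimate on discs of radius $y/4$ gives $K_\mu'=o(1)$ uniformly on $\Delta_y$.

(b) We have $G_{\mu_\ell}\to G_\mu$ pointwise. The convergence is locally uniform because $|G_{\mu_\ell}'(z)|\le(\operatorname{Im}z)^{-2}$. Since $G_\mu$ has no zeros, the claim follows.

(c) By Helly's theorem, every subsequence has a further subsequence converging vaguely to a subprobability measure $\sigma$. Then $G_\sigma(iy)(iy-L(y))=1$ for large $y$. So $\sigma(\mathbb R)=\lim_{y\to\infty}iyG_\sigma(iy)=1$, and the convergence is weak. By the identity theorem and Stieltjes inversion, $L$ determines $\sigma$. ∎

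## 4. The estimate, and the proof of Theorem A

For finite $T$, equation (1) defines $K_T^{\boldsymbol\mu}$ by induction on depth, starting from $0$ for the one-vertex tree. The same induction shows that this function is holomorphic on $\mathbb H$ and has nonpositive imaginary part.

**Lemma 2.** *Let $T,S\in\operatorname{Tree}(N)$ be finite, and let $d>0$ satisfy $d(T),d(S)\le d$. Let $D\subset\mathbb H$ be a closed disc with centre $z$ and radius $r\ge0$.*

*(i) If $|K_{\mu_j}|\le r/d$ on $D$ for all $j$, then $|K_T^{\boldsymbol\mu}(z)|\le r$.*

*(ii) Suppose that $T^{[m]}=S^{[m]}$ and that on $D$, for all $j$,*
$$|K_{\mu_j}|,\ |K_{\nu_j}|\le\frac rd,\qquad |K_{\mu_j}'|\le\frac1{2d},\qquad |K_{\mu_j}-K_{\nu_j}|\le\delta.$$
*Then*
$$|K_T^{\boldsymbol\mu}(z)-K_S^{\boldsymbol\nu}(z)|\le2d\delta+2^{1-m}r. \tag{3}$$

*Proof.* (i) By induction on depth, the points $z-K_{T/j}^{\boldsymbol\mu}(z)$ lie in $D$. So (1) has at most $d$ terms, each of modulus at most $r/d$.

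(ii) We use induction on $m$. The case $m=0$ follows from (i). If $m\ge1$, the two roots have the same children $j$, and $T/j$ and $S/j$ agree to depth $m-1$. By (i), the points $u_j=z-K_{T/j}^{\boldsymbol\mu}(z)$ and $v_j=z-K_{S/j}^{\boldsymbol\nu}(z)$ lie in $D$. The left side of (3) is therefore at most
$$\sum_j|K_{\mu_j}(u_j)-K_{\nu_j}(v_j)|\le\sum_j\Bigl(\frac{|u_j-v_j|}{2d}+\delta\Bigr)\le\tfrac12\bigl(2d\delta+2^{2-m}r\bigr)+d\delta,$$
which is the right side of (3). ∎

**Proof of Theorem A.** Uniqueness holds because (1) determines the convolution on finite trees, and $T^{[m]}\to T$.

Let $Y$ be tight and $\boldsymbol\mu,\boldsymbol\nu\in Y^N$. For $y$ so large that $N\varepsilon_Y(y)\le1/2$, apply Lemma 2 with $z=iy$, $d=N$ and $r=N\varepsilon_Y(y)y\le y/2$. For finite trees with $T^{[m]}=S^{[m]}$, it gives
$$|K_T^{\boldsymbol\mu}(iy)|\le N\varepsilon_Y(y)\,y=o(y), \tag{4}$$
$$|K_T^{\boldsymbol\mu}(iy)-K_S^{\boldsymbol\nu}(iy)|\le2N\max_j\sup_{\Delta_y}|K_{\mu_j}-K_{\nu_j}|+2^{-m}y. \tag{5}$$

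*Existence.* Take $Y=\{\mu_1,\dots,\mu_N\}$. For finite $T$, (4) and (N) show that $K_T^{\boldsymbol\mu}$ is the transform of a probability measure $\boxplus_T(\boldsymbol\mu)$. For arbitrary $T$, the sequence $K_{T^{[m]}}^{\boldsymbol\mu}(iy)$ is Cauchy by (5), and its limit is $o(y)$ by (4). So Lemma 1(c) allows us to define
$$\boxplus_T(\boldsymbol\mu)=\lim_{m\to\infty}\boxplus_{T^{[m]}}(\boldsymbol\mu).$$
Since $T^{[m+1]}/j=(T/j)^{[m]}$, equation (1) passes to the limit by Lemma 1(b). Passing to the same limit shows that **Lemma 2, (4) and (5) hold for infinite trees as well**.

*Continuity.* Let $(T_\ell,\boldsymbol\mu_\ell)\to(T,\boldsymbol\mu)$. The measures involved form a tight set. By (5) and Lemma 1(b), $K_{T_\ell}^{\boldsymbol\mu_\ell}(iy)\to K_T^{\boldsymbol\mu}(iy)$ for all large $y$. Now apply Lemma 1(c). ∎

## 5. Proof of Theorem B

Let $U=T(S_1,\dots,S_p)$. Truncating $T$ and all the $S_j$ at depth $m$ does not change $U^{[m]}$. By joint continuity, we may therefore assume that all the trees are finite.

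Fix $z\in\mathbb H$. For $t\in T$, put $x_t=K_{T/t}^{\boldsymbol\lambda}(z)$. For nonempty $s\in S_j$, let $f_s$ be the $K$-transform of $\boxplus_{S_j/s}((\mu_a)_{a\in A_j})$. For a nonempty word $w\in U$ with pattern $t$ and leftmost block $s\in S_j$, define
$$X_w=x_t+f_s(z-x_t). \tag{6}$$
At the root, put $X_\emptyset=x_\emptyset$. All these numbers have nonpositive imaginary part. We claim that
$$X_w=\sum_{a:\ aw\in U}K_{\mu_a}(z-X_{aw}).$$
There are two kinds of children $aw$, and the root has only the second kind.

1. *The letter $a$ extends the leftmost block:* $as\in S_j$, and the pattern is still $t$. By (1) for $S_j/s$ at the point $z-x_t$, these children contribute
$$\sum_{a:\ as\in S_j}K_{\mu_a}\bigl(z-x_t-f_{as}(z-x_t)\bigr)=f_s(z-x_t).$$

2. *The letter $a$ starts a new block:* $a\in A_q\cap S_q$, and the pattern is $qt\in T$. By (1) for $S_q$ and then for $T/t$, these children contribute
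$$\sum_{q:\ qt\in T}\ \sum_{a\in A_q\cap S_q}K_{\mu_a}\bigl(z-x_{qt}-f_a(z-x_{qt})\bigr)=\sum_{q:\ qt\in T}K_{\lambda_q}(z-x_{qt})=x_t.$$

This proves the claim. By (1), the numbers $K_{U/w}^{\boldsymbol\mu}(z)$ satisfy the same recursion, so they equal $X_w$ by induction from the leaves. At the root, this reads $K_U^{\boldsymbol\mu}(z)=K_T^{\boldsymbol\lambda}(z)$. ∎

## 6. Proof of Theorems C and D

Let $T\in\operatorname{Tree}^*(N)$ and $n=n(T)$. Counting the two kinds of children in §5 gives $d(S\circ T)\le N+n\,d(S)$ for any tree $S$, finite or not. Hence
$$d(T^{\circ k})\le N(1+n+\dots+n^{k-1})\le Nn^k. \tag{7}$$

Let $Y$ be tight and $\nu\in Y$. Fix $y$ such that $\varepsilon=\varepsilon_Y(y)$ satisfies $N\varepsilon\le1/4$. Let $D$ be the closed disc with centre $iy$ and radius $r=N\varepsilon y\le y/4$. Put
$$h=n^{-k},\qquad\alpha=\nu^{\uplus h},\qquad\beta=\boxplus_T(\nu^{\uplus h/n}).$$
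Write $B_k=B_k(T,\nu)$. By definition and by Theorem B,
$$B_k=\boxplus_{T^{\circ k}}(\alpha),\qquad B_{k+1}=\boxplus_{T^{\circ k}}(\beta).$$
We show that $K_\alpha$ and $K_\beta$ differ by $O(h^2)$, and that $\boxplus_{T^{\circ k}}$ multiplies this error by only $O(1/h)$.

**Step 1: comparing $\alpha$ and $\beta$.** Let $z\in D$. The disc with centre $z$ and radius $hr/n$ lies in $\Delta_y$, where $|K_{\nu^{\uplus h/n}}|\le h\varepsilon y/n=(hr/n)/N$. Apply Lemma 2(i) on this disc to the branches $T/j$, with $d=N$. Then (1) becomes
$$K_\beta(z)=\frac hn\sum_{j\in[N]\cap T}K_\nu(z-\xi_j),\qquad|\xi_j|\le\frac{hr}n.$$
The sum has exactly $n$ terms, and $K_\alpha=hK_\nu$. Since $|K_\nu|\le\varepsilon y$ and $|K_\nu'|\le\varepsilon$ on $\Delta_y$, we obtain on $D$
$$|K_\alpha|,\ |K_\beta|\le h\varepsilon y,\qquad|K_\alpha'|\le h\varepsilon,\qquad|K_\alpha-K_\beta|\le\frac{h^2\varepsilon r}n.$$

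**Step 2: summing the errors.** By (7), we may take $d=N/h$ in Lemma 2 for the tree $T^{\circ k}$. Then $h\varepsilon y=r/d$ and $h\varepsilon\le1/(2d)$, so Step 1 supplies the hypotheses on $D$, with $\delta=h^2\varepsilon r/n$. Taking both trees equal to $T^{\circ k}$ and letting $m\to\infty$ gives
$$|K_{B_k}(iy)|\le N\varepsilon y,\qquad|K_{B_{k+1}}(iy)-K_{B_k}(iy)|\le2d\delta=\frac{2N^2\varepsilon^2y}{n^{k+1}}.$$
Thus $K_{B_k}(iy)$ converges for all large $y$, and its limit is $o(y)$. By Lemma 1(c), $B_k$ converges to a probability measure $\mathbb{BP}(T,\nu)$. Summing the geometric series gives (2), which proves Theorem D.

**Step 3: uniformity.** Let $Y$ be compact, hence tight, and put $B_\infty=\mathbb{BP}$. For finite $k$, the map $(T,\nu)\mapsto B_k(T,\nu)$ is continuous. Indeed, $n(T)$ is locally constant, Boolean powers are continuous by Lemma 1, and by Theorems A and B the map $\boxplus_{T^{\circ k}}$ is the $k$-th iterate of the jointly continuous map $\boxplus_T$.

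The bound (2) is uniform in $T$ and $\nu$. So for every large $y$, the function $(k,T,\nu)\mapsto K_{B_k(T,\nu)}(iy)$ is continuous on the compact metrizable space
$$Z=\{1,2,\dots,\infty\}\times\operatorname{Tree}^*(N)\times Y.$$
By Lemma 1(c), the map $B:Z\to(\mathcal P,d_L)$ is continuous, and hence uniformly continuous. This proves Theorem C(a), since every convergent sequence in $\mathcal P$ lies in a compact set.

For (b), put $\nu_\ell=\mu_\ell^{\uplus n^{k_\ell}}$ and $Y=\{\nu,\nu_1,\nu_2,\dots\}$. If $n(T)=n$, then $\boxplus_{T^{\circ k_\ell}}(\mu_\ell)=B_{k_\ell}(T,\nu_\ell)$. Since $(k_\ell,\nu_\ell)\to(\infty,\nu)$, uniform continuity shows that this tends to $B_\infty(T,\nu)$ uniformly in $T$. ∎

## 7. The order of the error is optimal

Let $T$ consist of all alternating words over $[n]$. Then $T^{\circ k}$ consists of all alternating words over $[n^k]$. Take $\nu=\frac12(\delta_{-1}+\delta_1)$, so that $K_\nu(z)=1/z$.

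Every nonroot vertex of $T^{\circ k}$ has $n^k-1$ children. Hence, with all inputs equal to $\nu^{\uplus n^{-k}}$, all proper branches have the same transform $x(z)$, as one sees by truncation. Equation (1) gives
$$x=\frac{1-n^{-k}}{z-x},\qquad K_{B_k}=\frac1{z-x}.$$
Choosing the root with $\operatorname{Im}x\le0$, we find
$$K_{B_k}(iy)=\frac{-2i}{y+\sqrt{y^2+4(1-n^{-k})}}.$$
For each $y>0$, the distance from this number to its limit is of exact order $n^{-k}$.
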